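# Uncomputable AGM Contraction: Where the Non-Finitary Barrier Holds and Where It Fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klumpp and Ribeiro showed that, in a class of Boolean logics called compendious, a theory has uncomputable AGM contraction functions exactly if it is non-finitary. They conjectured that this extends to all AGM-compliant logics. We prove their equivalence for all distributive logics, without negation and without their assumption on complete theories. For the basic postulates, we give an exact criterion for uncomputability in every Tarskian logic with conjunction. The conjecture itself is false: in some compact, non-finitary, AGM-compliant logic, every rational contraction is computable. For the full set of postulates, no isomorphism-invariant criterion can cover all AGM-compliant logics. Finally, we determine when uncomputability arises in compact logics if relevance replaces recovery.

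## 1 Introduction

An agent that maintains a body of knowledge must sometimes give up a belief. The AGM paradigm (Alchourrón, Gärdenfors, and Makinson 1985; Gärdenfors 1988) calls this operation *contraction* and constrains it by rationality postulates. The postulates leave the agent much freedom, and here we study what this freedom costs in computability.

The paradigm has been carried well beyond classical logic. Flouris, Plexousakis, and Antoniou (2006) characterised the *AGM-compliant* logics, in which the basic postulates can always be met. Ribeiro, Nayak, and Wassermann (2018) constructed contractions for Boolean logics without compactness. For logics that are not AGM-compliant, Ribeiro et al. (2013) studied Hansson's (1991) *relevance* postulate as a substitute for recovery.

Computational studies have mostly concerned propositional logic (Eiter and Gottlob 1992; Nebel 1998). The starting point of this paper is the theorem of Klumpp and Ribeiro (2025). In a *compendious* logic, such as Linear Temporal Logic (LTL), every theory with infinitely many inequivalent formulae has uncomputable contractions. This holds even if outcomes are confined to a prescribed space of theories, called an *excerpt*. Gaißer, Klumpp, and Ribeiro (2026) later showed that a key condition on automata-encoded preferences for LTL is undecidable. We know of no work that widens the scope of the theorem itself.

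That scope is narrow. No compact logic is compendious, so the theorem covers neither first-order logic nor propositional logic over infinitely many atoms. Klumpp and Ribeiro expect AGM compliance alone to suffice, and they ask whether all logics that support relevance are affected as well. We address the general question:

> **Scope of uncomputability:** In which logics, and on which theories, do the postulates admit a contraction that no Turing machine computes?

The table shows whether non-finitary theories always have uncomputable contractions, in every excerpt that supports the respective postulates.

| Logics | Basic postulates | All postulates |
|---|---|---|
| compendious (Klumpp and Ribeiro 2025) | yes | yes |
| distributive | yes (Theorem 11) | yes (Theorem 11) |
| modular | yes (Theorem 16) | no (Proposition 19) |
| AGM-compliant | no (Theorem 18) | no (Theorem 18) |

Thus *the theorem needs neither negation nor complete theories, but AGM compliance alone does not suffice.* For the basic postulates, we replace the conjecture by an exact criterion (Theorem 15). For the full set, we show that no structural criterion exists (Theorem 20).

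**Roadmap:** Sections 2 and 3 fix the notions of logic, contraction and computability. Section 4 treats distributive logics, and Section 5 proves the exact criterion. Section 6 contains the counterexamples. Section 7 turns to relevance, and Section 8 concludes. Proofs that are omitted or sketched in the text are given in full in the appendix.

## 2 Logics

A *logic* consists of a countable set $\mathit{Fm}$ of formulae and a monotone, extensive and idempotent operator $\mathit{Cn}$ on sets of formulae. A *theory* is a fixed point of $\mathit{Cn}$. Theories form a lattice with meet $A\cap B$ and join $A+B:=\mathit{Cn}(A\cup B)$. We write $A+\varphi$ for $\mathit{Cn}(A\cup\{\varphi\})$, and $A^*$ for the set $A\setminus\mathit{Cn}(\emptyset)$ of non-tautologies of $A$.

Two formulae are *equivalent*, $\varphi\equiv\psi$, if $\mathit{Cn}(\varphi)=\mathit{Cn}(\psi)$. A *class* is an equivalence class of formulae. A theory is *finitary* if it contains finitely many classes. A theory *omits* the formulae that it does not contain.

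The supplementary AGM postulates mention conjunction. Hence **all logics in this paper have a conjunction**, with $\mathit{Cn}(\varphi\wedge\psi)=\mathit{Cn}(\{\varphi,\psi\})$. A logic is *compact* if every consequence of a set follows from a finite subset. It is *effective* if $\wedge$ is computable and $\equiv$ is decidable. Effectiveness is used only to show that contractions are computable.

**Definition 1 (Modular and Distributive Logics).** A logic is *modular* if $C\cap(A+B)=A+(C\cap B)$ for all theories $A,B,C$ with $A\subseteq C$. It is *distributive* if it has a disjunction with $\mathit{Cn}(\varphi\vee\psi)=\mathit{Cn}(\varphi)\cap\mathit{Cn}(\psi)$, and $C\cap(A+B)=(C\cap A)+(C\cap B)$ for all theories $A,B,C$.

Distributive logics are modular. Call a theory *prime* if it contains $\varphi\vee\psi$ exactly when it contains $\varphi$ or $\psi$.

**Observation 2.** If every theory is an intersection of prime theories, the logic is distributive.

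This covers every logic given by models in which $\wedge$ and $\vee$ behave classically, including propositional, first-order and intuitionistic logic. It also covers the *Boolean* logics of Klumpp and Ribeiro. These have the classical connectives, and each of their theories is an intersection of complete consistent theories, which are prime.

A logic is *compendious* if it is Boolean, has infinitely many classes, and distinct sets of complete consistent theories have distinct intersections. Such a logic is never compact (Appendix A).

## 3 AGM Contraction and Computability

A *contraction* on a theory $K$ assigns to each formula $\varphi$ a set of formulae $K\div\varphi$, its *outcome*. The AGM postulates are:

- **(K1)** $K\div\varphi$ is a theory.
- **(K2)** $K\div\varphi\subseteq K$.
- **(K3)** If $\varphi\notin K$, then $K\div\varphi=K$.
- **(K4)** If $\varphi\notin\mathit{Cn}(\emptyset)$, then $\varphi\notin K\div\varphi$.
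- **(K5)** $K\subseteq(K\div\varphi)+\varphi$ (*recovery*).
- **(K6)** If $\varphi\equiv\psi$, then $K\div\varphi=K\div\psi$.
- **(K7)** $(K\div\varphi)\cap(K\div\psi)\subseteq K\div(\varphi\wedge\psi)$.
- **(K8)** If $\varphi\notin K\div(\varphi\wedge\psi)$, then $K\div(\varphi\wedge\psi)\subseteq K\div\varphi$.

A contraction is *rational* if it satisfies (K1)–(K6), and *fully rational* if it satisfies all eight. A logic is *AGM-compliant* if every theory has a rational contraction. Rational contractions return $K$ outside $K^*$, so we specify contractions on $K^*$ only.

We often use the following form of ordered maxichoice contraction (cf. Alchourrón and Makinson 1982).

**Observation 3.** Let some subtheories of $K$ be linearly ordered so that, for each $\varphi\in K^*$, there is a first one that omits $\varphi$. Taking it as $K\div\varphi$ satisfies every postulate except possibly (K5). If the subtheories are maximal proper subtheories of $K$, then (K5) holds too.

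An *encoding* is a partial map from finite words to theories. Its image $\mathbb E$ is an *excerpt*. A contraction *remains in* $\mathbb E$ if all its outcomes lie in $\mathbb E$. The excerpt *accommodates* (fully) rational contraction if every $K\in\mathbb E$ has a (fully) rational contraction that remains in $\mathbb E$.

**Definition 4 (Computability).** Fix an encoding of $\mathbb E$. A contraction that remains in $\mathbb E$ is *computable* if some Turing machine maps each $\varphi$ to a code of $K\div\varphi$. A contraction is *decidable* if the relation $\chi\in K\div\varphi$ is decidable.

Klumpp and Ribeiro's definition allows the encoding to be chosen after the contraction. Read literally, this makes every contraction that remains in $\mathbb E$ computable, since one can add a new code for each $K\div\varphi$. Their counting argument presupposes a fixed encoding, and we adopt that reading. Unless an encoding is specified, our results hold for every encoding.

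A machine computes, or decides, at most one contraction on $K$. Hence, *among uncountably many contractions, all but countably many are uncomputable and undecidable.*

**Theorem 5 (Klumpp and Ribeiro 2025).** Consider a compendious logic with decidable equivalence, an excerpt $\mathbb E$ that accommodates rational contraction, and $K\in\mathbb E$. Then $\mathbb E$ accommodates fully rational contraction, and the following are equivalent:

1. $K$ is non-finitary.
2. Some uncomputable rational contraction on $K$ remains in $\mathbb E$.
3. Some uncomputable fully rational contraction on $K$ remains in $\mathbb E$.

## 4 Uncomputability without Negation

The proof of Theorem 5 permutes a *cleaving*, an infinite set of inequivalent formulae whose pairwise disjunctions are tautologies. Without negation, cleavings need not exist.

**Example 6.** A counter holds an unknown natural number. The formulae are $\top$ and, for each finite $F\subseteq\mathbb N$, the statement $[F]$ that the number lies in $F$. This logic is distributive. Every theory $\mathit{Cn}([F])$ has a fully rational contraction, obtained from Observation 3 by ordering the theories $\mathit{Cn}([F\cup\{n\}])$, $n\notin F$, by $n$. Yet no two non-tautologies have a tautological disjunction.

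We replace cleavings by sequences drawn from the contraction itself. Throughout this section, the logic is distributive and $\div$ is a rational contraction on $K$.

**Definition 7 (Staircase).** A *staircase* for $\div$ is a sequence $\alpha_0,\alpha_1,\ldots$ in $K^*$ such that $\alpha_n\in K\div\alpha_m$ whenever $m<n$.

In Example 6, the formulae $[\{0,\ldots,n-1\}]$ form a staircase for the contraction on $\mathit{Cn}([\emptyset])$.

**Lemma 8.** If $K$ is non-finitary, then $\div$ has a staircase.

The next construction adapts Klumpp and Ribeiro's composition of a choice function with a cleaving. They select the first $\alpha_n$ for which $\varphi\vee\alpha_n$ is not a tautology. We select the first $\alpha_n$ whose contraction removes $\varphi$.

**Definition 9 (Composition).** Let $a=(\alpha_n)_{n\in\mathbb N}$ be any sequence in $K^*$. For $\varphi\in K$, let $r(\varphi)$ be the least $n$ with $\varphi\notin K\div\alpha_n$, or $\infty$ if there is none. Define

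$$K\div_a\varphi:=\begin{cases}K\div(\varphi\vee\alpha_{r(\varphi)})&\text{if }\varphi\in K\text{ and }r(\varphi)<\infty,\\ K\div\varphi&\text{otherwise.}\end{cases}$$

**Lemma 10.** The composition $\div_a$ is rational. If $\div$ is fully rational, so is $\div_a$.

**Theorem 11.** In a distributive logic, let $\div$ be a (fully) rational contraction on $K$ that remains in $\mathbb E$.

1. If $K$ is non-finitary, then $K$ has $2^{\aleph_0}$ (fully) rational contractions whose outcomes are all outcomes of $\div$. In particular, some uncomputable (fully) rational contraction remains in $\mathbb E$.
2. If $K$ is finitary and equivalence is decidable, then every rational contraction on $K$ that remains in $\mathbb E$ is computable.

*Proof.* For (1), take a staircase $(\alpha_n)$. Given $X\subseteq\mathbb N$, swap $\alpha_{2k}$ and $\alpha_{2k+1}$ for each $k\in X$. Let $\div_X$ be the composition with the resulting sequence. By Lemma 10 it is (fully) rational, and its outcomes are outcomes of $\div$.

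The formula $\beta_k:=\alpha_{2k}\wedge\alpha_{2k+1}$ lies in $K\div\alpha_m$ for all $m<2k$. It lies in neither $K\div\alpha_{2k}$ nor $K\div\alpha_{2k+1}$. Hence $K\div_X\beta_k$ is $K\div\alpha_{2k}$ if $k\notin X$, and $K\div\alpha_{2k+1}$ if $k\in X$. It follows that

$$k\in X\iff\alpha_{2k+1}\notin K\div_X\beta_k.\tag{$*$}$$

So distinct sets yield distinct contractions.

For (2), compare the input with representatives of the finitely many classes in $K$ and look up a stored code. If none matches, return a code of $K$. ∎

The only hypothesis on $\mathbb E$ is that one contraction of the required kind exists, which is clearly necessary. Theorem 11 thus extends the equivalence of Theorem 5 to all distributive logics. In concrete cases, $(*)$ gives more than a count.

**Example 12.** Let $K$ consist of the LTL formulae that hold on all traces accepted by a Büchi automaton $A$. Suppose that $K$ is non-finitary. An LTL formula is determined by its ultimately periodic models, so $A$ rejects infinitely many ultimately periodic traces. List them effectively and without repetition as $\pi_0,\pi_1,\ldots$.

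Klumpp and Ribeiro construct formulae $\mathit{id}(\pi_n)$ that hold only on $\pi_n$. Their negations form a staircase for the fully rational contraction $K\div\varphi=K\cap\mathit{Cn}(\neg\varphi)$. On $\varphi\in K^*$, the contraction $\div_X$ adds to $A$ the first trace in the swapped list that falsifies $\varphi$, and such a trace always exists. So $X$ computes $\div_X$, and by $(*)$, $\div_X$ computes $X$. Hence *every Turing degree* is the degree of a fully rational contraction on $K$ whose outcomes are given by Büchi automata.

## 5 A Dichotomy for Rational Contraction

We now drop distributivity. Fix any logic, an excerpt $\mathbb E$, and a theory $K$ on which some rational contraction remains in $\mathbb E$. The options defined below are the complements of Flouris, Plexousakis, and Antoniou (2006), restricted to $\mathbb E$.

**Definition 13 (Options).** The set of *options* of $\varphi\in K^*$ is

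$$\mathit{Opt}(\varphi):=\{\,T\in\mathbb E\mid T\subsetneq K\text{ and }T+\varphi=K\,\}.$$

A formula is *contested* if it has at least two options. A theory is *forced* if it is the only option of some formula.

A rational contraction that remains in $\mathbb E$ is precisely a choice of one option for each class in $K^*$. So infinitely many contested classes yield uncountably many contractions.

The converse case needs an argument. A contraction could conceivably be unique and still uncomputable, since the definition of $\mathit{Opt}$ refers to arbitrary theories and the encoding is arbitrary. Conjunction rules this out.

**Lemma 14.** Suppose that $K$ is non-finitary and has finitely many contested classes. Then $K=\mathit{Cn}(\kappa)$ for some formula $\kappa$, and only finitely many theories are forced. If the logic is effective, then for each forced $T$ it is decidable whether a given $\varphi\in K^*$ has the option $T$.

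*Proof Sketch.* Conjoining a contested formula with any member of $K$ keeps it contested. So once $T+\varphi$ contains a contested formula, it is generated by one. Whether $T+\varphi=K$ then depends only on how $T$ and $\varphi$ compare with finitely many fixed formulae. ∎

**Theorem 15.** Exactly one of the following holds.

1. Infinitely many classes are contested. Then $2^{\aleph_0}$ rational contractions on $K$ remain in $\mathbb E$, and some are uncomputable.
2. Finitely many classes are contested. Then every rational contraction on $K$ that remains in $\mathbb E$ has finitely many outcomes. If the logic is effective, every such contraction is computable.

*Proof.* Case (1) was observed above. In case (2), a finitary $K$ is handled by a finite table, as in Theorem 11. Otherwise, Lemma 14 applies. Every outcome is $K$, a forced theory, or the value at one of the contested classes, so there are finitely many outcomes.

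To compute the contraction, test whether $\varphi\in K^*$, using that $\varphi\in K$ iff $\kappa\wedge\varphi\equiv\kappa$. If not, return a code of $K$. If $\varphi$ is contested, use a table. Otherwise, find the forced theory that is an option of $\varphi$ and return its stored code. ∎

In particular, in any logic, *a single rational contraction with infinitely many outcomes guarantees an uncomputable one in the same excerpt.* In modular logics, the criterion reduces to the one in Theorem 5.

**Theorem 16.** In a modular logic, infinitely many classes of $K$ are contested iff $K$ is non-finitary. Hence, if the logic is effective, some uncomputable rational contraction on $K$ remains in $\mathbb E$ iff $K$ is non-finitary.

*Proof Sketch.* Under modularity, inequivalent formulae cannot force the same theory. By Lemma 14, finitely many contested classes therefore leave only finitely many classes in all. ∎

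## 6 AGM Compliance and its Limits

The second case of Theorem 15 does occur for non-finitary theories. It can even hold throughout an AGM-compliant logic.

**Example 17.** Let $p_i$ say that an alarm rings on day $i$. The alarm either never rings, rings once, or rings every day from its first ring onwards. The formulae of the *alarm logic* are the finite conjunctions of the $p_i$, including the empty one. Its models are the sets of days $\emptyset$, $\{i\}$ and $\{i,i+1,\ldots\}$.

Two or more atoms with least index $i$ entail exactly the atoms $p_j$ with $j\ge i$. So the logic is compact and effective, and its theories are

$$\mathit{Cn}(\emptyset),\qquad P_i:=\mathit{Cn}(p_i),\qquad K_i:=\mathit{Cn}(p_i\wedge p_{i+1}).$$

Every $K_i$ is non-finitary.

**Theorem 18.** Every theory of the alarm logic has a fully rational contraction. Every rational contraction, on any theory, has at most four outcomes and is computable in every excerpt in which it remains.

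*Proof.* The theories $\mathit{Cn}(\emptyset)$ and $P_i$ have exactly one rational contraction each, and it is fully rational and computable.

Every proper subtheory of $K_i$ other than $P_i$ is contained in $K_{i+1}$. So $P_i$ and $K_{i+1}$ are the maximal proper subtheories of $K_i$, and they share only tautologies. Observation 3 yields a fully rational contraction on $K_i$.

Let $\varphi\in K_{i+1}^*$. If $T\subseteq K_{i+1}$, then $T+\varphi\subseteq K_{i+1}$. Recovery therefore forces $K_i\div\varphi=P_i$. The only other classes in $K_i^*$ are those of $p_i$ and $p_i\wedge p_{i+1}$. So there are at most four outcomes and at most two contested classes, and Theorem 15 applies. ∎

This refutes the conjecture for all excerpts and all theories of one logic at once. Each theory is generated by a single formula, so the logic is also AGM-compliant when sets of formulae may be contracted.

Modularity saves the basic postulates, but it does not save the supplementary ones.

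**Proposition 19.** There is an effective, modular, AGM-compliant logic with a finite excerpt $\mathbb E$ and a non-finitary $K\in\mathbb E$ such that:

- $\mathbb E$ accommodates fully rational contraction;
- exactly two fully rational contractions on $K$ remain in $\mathbb E$, and both are computable.

By Theorem 16, this $K$ does have uncomputable rational contractions. So items (2) and (3) of Theorem 5 come apart.

One may still hope for an analogue of Theorem 15 for full rationality. The criterion in that theorem is structural: it is preserved by *isomorphisms*, that is, by bijections of formulae that preserve consequence. No such criterion exists for full rationality.

**Theorem 20.** There are two isomorphic, effective, AGM-compliant logics with the following properties. Every theory is generated by exactly one formula, which we take as its code. In both logics, the theory $\mathit{Fm}$ has only countably many fully rational contractions. In the first logic, all of them are computable. In the second, some are not.

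*Proof Sketch.* We build a logic from a tree with a unique infinite branch. Postulates (K7) and (K8) make each fully rational contraction depend on an ideal and on finitely many further choices. Every ideal occurs, and the only non-principal one is generated by the branch. The branch is decidable in one presentation of the tree and undecidable in another. ∎

## 7 Contraction under Relevance

Horn logic and many description logics are not AGM-compliant. There, recovery is commonly replaced by the following postulate (Hansson 1991):

- **(Relevance)** If $\chi\in K\setminus(K\div\varphi)$, then some set $K'$ with $K\div\varphi\subseteq K'\subseteq K$ has $\varphi\notin\mathit{Cn}(K')$ and $\varphi\in K'+\chi$.

A contraction is *relevant* if it satisfies (K1)–(K4), (K6) and (Relevance). It is *fully relevant* if it also satisfies (K7) and (K8). In this section the logic is compact, so that relevant contractions exist (Ribeiro et al. 2013).

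A *remainder* of $\varphi$ is a maximal subset of $K$ that does not entail $\varphi$. Choosing one remainder for each class in $K^*$ gives a relevant contraction, with the remainder itself as $K'$. We obtain remainders greedily, as in linear base revision (Nebel 1998).

**Definition 21 (Greedy Remainders).** Fix an enumeration $\chi_0,\chi_1,\ldots$ of $K$. Let $Y\subseteq K$ and $\varphi\in K\setminus\mathit{Cn}(Y)$. The set $G(Y,\varphi)$ arises from $Y$ by adding each $\chi_n$ in turn, unless this would make $\varphi$ a consequence. An excerpt is *rich* for $K$ if it contains $K$ and all $G(Y,\varphi)$ with $Y$ finite.

By compactness, $G(Y,\varphi)$ is a remainder. If the logic is effective and $K$ is decidable and computably enumerated, then the excerpt of all decidable theories is rich for $K$. Two formulae are *incomparable* if neither entails the other.

**Theorem 22.** Let $K$ be a theory of a compact logic.

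1. If $K$ contains infinitely many incomparable pairs of classes, then $2^{\aleph_0}$ relevant contractions on $K$ remain in each excerpt that is rich for $K$.
2. Otherwise, $K$ has only finitely many relevant contractions. If the logic is effective and $K$ is decidable, all of them are decidable.

So a decidable theory of an effective compact logic has an undecidable relevant contraction exactly if it contains infinitely many incomparable pairs.

This answers Klumpp and Ribeiro's question about relevance in the negative. Take the conjunctions of atoms $p_0,p_1,\ldots$ where $p_{n+1}$ entails $p_n$. This logic has infinitely many classes, but no incomparable pairs, and all its relevant contractions are decidable.

For the supplementary postulates, we give a sufficient condition. A set is *independent* if none of its members follows from the others.

**Theorem 23.** In a compact logic, let $I\subseteq K$ be infinite and independent. Let $\mathbb E$ be rich for $K$ and contain all $G(I,\varphi)$. Then $2^{\aleph_0}$ fully relevant contractions on $K$ remain in $\mathbb E$.

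**Corollary 24.** Consider propositional Horn logic over infinitely many atoms, or $\mathcal{EL}$ or $\mathcal{ALC}$ over infinitely many concept names with finite TBoxes as formulae. Every decidable theory $K\ne\mathit{Cn}(\emptyset)$ has an undecidable, fully relevant contraction all of whose outcomes are decidable theories.

## 8 Conclusion

The link between non-finitary theories and uncomputable contraction holds in all distributive logics and, for the basic postulates, in all modular logics. It fails under AGM compliance alone. For the basic postulates, the exact criterion is that infinitely many classes offer a choice of outcome. Otherwise every contraction has finitely many outcomes and is computable. For the full set of postulates, computability can depend on how the logic is presented, and uncomputable contractions can occur where counting does not detect them.

Two questions about relevance remain open here. Theorem 22 assumes compactness, and we have no criterion for non-compact logics. For fully relevant contraction, Theorem 23 gives only a sufficient condition.

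## References

Alchourrón, C. E.; Gärdenfors, P.; and Makinson, D. 1985. On the logic of theory change: Partial meet contraction and revision functions. *Journal of Symbolic Logic* 50(2).

Alchourrón, C. E., and Makinson, D. 1982. On the logic of theory change: Contraction functions and their associated revision functions. *Theoria* 48.

Dekker, J. C. E. 1954. A theorem on hypersimple sets. *Proceedings of the AMS* 5.

Eiter, T., and Gottlob, G. 1992. On the complexity of propositional knowledge base revision, updates, and counterfactuals. *Artificial Intelligence* 57.

Flouris, G.; Plexousakis, D.; and Antoniou, G. 2006. On generalizing the AGM postulates. In *STAIRS 2006*.

Gaißer, H.; Klumpp, D.; and Ribeiro, J. S. 2026. Constructive preference relations: Navigating undecidability in rational LTL contraction. In *NMR 2026*. arXiv:2606.16957.

Gärdenfors, P. 1988. *Knowledge in Flux*. MIT Press.

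Hansson, S. O. 1991. Belief contraction without recovery. *Studia Logica* 50.

Klumpp, D., and Ribeiro, J. S. 2025. Effective AGM belief contraction: A journey beyond the finitary realm. In *KR 2025*, 429–439. Technical report: arXiv:2409.09171.

Nebel, B. 1998. How hard is it to revise a belief base? In *Handbook of Defeasible Reasoning and Uncertainty Management Systems*, volume 3.

Ribeiro, J. S.; Nayak, A.; and Wassermann, R. 2018. Towards belief contraction without compactness. In *KR 2018*.

Ribeiro, M. M.; Wassermann, R.; Flouris, G.; and Antoniou, G. 2013. Minimal change: Relevance and recovery revisited. *Artificial Intelligence* 201.

## A Proofs for Sections 2 and 3

**Proof of Observation 2.** A prime theory contains $\varphi\vee\psi$ iff it contains $\varphi$ or $\psi$. Intersecting over such theories gives $\mathit{Cn}(\varphi\vee\psi)=\mathit{Cn}(\varphi)\cap\mathit{Cn}(\psi)$.

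A prime $P\supseteq C\cap A$ contains $C$ or $A$. Otherwise, $\gamma\in C\setminus P$ and $\alpha\in A\setminus P$ give $\gamma\vee\alpha\in(C\cap A)\setminus P$. So a prime theory containing $(C\cap A)+(C\cap B)$ contains $C$ or $A+B$, and hence contains $C\cap(A+B)$. This proves one inclusion of the distributive law, and the other always holds. ∎

**Compendious logics are not compact.** Klumpp and Ribeiro show in their technical report that each complete consistent theory $C$ of a compendious logic equals $\mathit{Cn}(\varphi_C)$ for some formula $\varphi_C$. The set of all $\neg\varphi_C$ lies in no complete consistent theory, so it is inconsistent. Under compactness, a finite subset would be inconsistent. Every complete consistent theory would then contain one of finitely many $\varphi_C$. There would be finitely many such theories, and so finitely many classes. ∎

**Proof of Observation 3.** Postulates (K1)–(K4) and (K6) are immediate, and so is (K5) under maximality. Postulates (K7) and (K8) are trivial unless $\varphi,\psi\in K^*$. A theory omits $\varphi\wedge\psi$ iff it omits $\varphi$ or $\psi$. So $K\div(\varphi\wedge\psi)$ is the earlier of $K\div\varphi$ and $K\div\psi$, which gives (K7). If it omits $\varphi$, it equals $K\div\varphi$, which gives (K8). ∎

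## B Proofs for Section 4

**Proof of Lemma 8.** We claim that every non-finitary theory $C\subseteq K$ has some $\alpha\in C^*$ such that $C_\alpha:=C\cap(K\div\alpha)$ is non-finitary. Starting from $C=K$ and repeatedly replacing $C$ by $C_\alpha$ then produces a staircase.

Suppose that every $C_\alpha$ is finitary. For $\alpha\in C^*$, recovery and distributivity give

$$C=C\cap\big((K\div\alpha)+\alpha\big)=C_\alpha+\alpha.$$

Choose $\alpha\in C^*$ with $\mathit{Cn}(\alpha)\neq C$. Then $C_\alpha$ contains a non-tautology $\beta$, so $C=C_\beta+\beta=C_\beta+C_\alpha$. Hence every $\chi\in C$ satisfies

$$\mathit{Cn}(\chi)=(\mathit{Cn}(\chi)\cap C_\alpha)+(\mathit{Cn}(\chi)\cap C_\beta).$$

A finitary theory has finitely many subtheories. So $C$ is finitary, a contradiction. ∎

**Proof of Lemma 10.** We use the following fact for theories $R$:

$$\text{if }\varphi\in R+\alpha\text{ and }\varphi\notin R,\text{ then }\varphi\vee\alpha\notin R.\tag{$\dagger$}$$

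It holds because $\mathit{Cn}(\varphi)=\mathit{Cn}(\varphi)\cap(R+\alpha)=(\mathit{Cn}(\varphi)\cap R)+\mathit{Cn}(\varphi\vee\alpha)$.

*Rationality.* Postulates (K1)–(K3) and (K6) are inherited. So are (K4) and (K5) whenever $\div_a$ uses the second case of its definition. Let $\varphi\in K$ with $r(\varphi)=n<\infty$, and put $\varphi':=\varphi\vee\alpha_n$. By recovery and $(\dagger)$, we have $\varphi'\notin K\div\alpha_n$, so $\varphi'$ is not a tautology. Since $\varphi$ entails $\varphi'$, (K4) and (K5) for $\varphi'$ imply them for $\varphi$.

*Full rationality.* Postulates (K7) and (K8) are trivial unless $\varphi,\psi\in K$. Let $n:=r(\varphi\wedge\psi)=\min(r(\varphi),r(\psi))$. If $n=\infty$, both postulates are inherited. Otherwise, put

$$\alpha:=\alpha_n,\qquad\varphi':=\varphi\vee\alpha,\qquad\psi':=\psi\vee\alpha,\qquad\theta:=(\varphi\wedge\psi)\vee\alpha.$$

By distributivity, $\theta\equiv\varphi'\wedge\psi'$. Let $R:=K\div\theta=K\div_a(\varphi\wedge\psi)$. By $(\dagger)$, $\theta\notin K\div\alpha$. Since $\theta\wedge\alpha\equiv\alpha$, (K8) for $\div$ yields

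$$K\div\alpha\subseteq R.$$

For (K8), suppose that $\varphi\notin R$. Then $\varphi\notin K\div\alpha$, so $r(\varphi)=n$. Also $\varphi\in K=R+\theta\subseteq R+\alpha$, so $(\dagger)$ gives $\varphi'\notin R$. By (K8) for $\div$, we get $R\subseteq K\div\varphi'=K\div_a\varphi$.

For (K7), assume by symmetry that $r(\varphi)=n$. By (K7) for $\div$, we have $(K\div\varphi')\cap(K\div\psi')\subseteq R$. This settles the case $r(\psi)=n$. If $r(\psi)>n$, then $\psi\in K\div\alpha\subseteq R$, and so $\psi'\in R$. Recovery for $\psi'$ and distributivity now give

$$K\div_a\varphi=K\div\varphi'=\big((K\div\varphi')\cap(K\div\psi')\big)+\big((K\div\varphi')\cap\mathit{Cn}(\psi')\big)\subseteq R.\qquad∎$$

## C Proofs for Section 5

Every formula in $K^*$ has an option. For $\varphi,\psi\in K^*$, the following hold:

- **(O1)** If $\varphi$ entails $\psi$, then $\mathit{Opt}(\psi)\subseteq\mathit{Opt}(\varphi)$.
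- **(O2)** No option of $\psi$ contains $\psi$.
- **(O3)** If an option of $\varphi$ contains $\psi$, then $\varphi\wedge\psi$ is contested.

The first two are immediate from the definition, and the third follows from them.

**Proof of Lemma 14.** Let $M$ be a finite set with one representative of each contested class.

*Step 1.* Let $T\subseteq K$ be a theory, and let $\varphi\in K$ and $\psi\in T$ be such that $\varphi\wedge\psi$ is contested. Then $T+\varphi=\mathit{Cn}(\mu)$ for some $\mu\in M$.

Indeed, $T+\varphi$ is generated by the formulae $\varphi\wedge\psi\wedge\chi$ with $\chi\in T$. By (O1) these are contested, so they fall into finitely many classes. The conjunction of their representatives is contested and generates $T+\varphi$.

*Step 2.* Choose $\varphi\in K^*$ with $\mathit{Cn}(\varphi)\ne K$. Any option of $\varphi$ contains a non-tautology $\psi$, and $\varphi\wedge\psi$ is contested by (O3). Step 1 with $T=K$ gives $K=\mathit{Cn}(\kappa)$ for some $\kappa\in M$.

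Only formulae equivalent to $\kappa$ can have the option $\mathit{Cn}(\emptyset)$, and they are contested. Hence every forced $T$ contains a non-tautology $\psi_T$. Let

$$U(T):=\{\,\mu\in M\setminus\{\kappa\}\mid T\subseteq\mathit{Cn}(\mu)\,\}.$$

*Step 3.* For forced $T$ and $\varphi\in K^*$, we claim:

> $T\in\mathit{Opt}(\varphi)$ iff $\varphi\wedge\psi_T$ is contested and no member of $U(T)$ entails $\varphi$.

If $T\in\mathit{Opt}(\varphi)$, the first condition is (O3). A member of $U(T)$ that entailed $\varphi$ would entail all of $T+\varphi=K$, which is impossible. Conversely, the first condition and Step 1 give $T+\varphi=\mathit{Cn}(\mu)$ with $\mu\in M$. The second condition forces $\mu=\kappa$.

In an effective logic, both conditions amount to finitely many equivalence tests, as $\mu$ entails $\varphi$ iff $\mu\wedge\varphi\equiv\mu$.

*Step 4.* Suppose that three distinct forced theories $T,T_1,T_2$ have the same set $U$. Fix an option $W$ of $\psi_T$. One of $T_1,T_2$ differs from $W$, say $T_1$. Let $\mathit{Opt}(\varphi)=\{T_1\}$.

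Then $\varphi\wedge\psi_T$ has the options $T_1$ and $W$, so it is contested. By Step 3 for $T_1$, no member of $U(T_1)=U(T)$ entails $\varphi$. By Step 3 for $T$, we get $T\in\mathit{Opt}(\varphi)$, a contradiction. Hence at most $2^{|M|}$ theories are forced. ∎

**Proof of Theorem 16.** A finitary theory has finitely many contested classes. Suppose that a non-finitary $K$ has finitely many. By Lemma 14, there are inequivalent $\varphi_0,\varphi_1$ with the same unique option $T$.

First, every $\psi\in\mathit{Cn}(\varphi_i)^*$ is equivalent to $\varphi_i$. By (O1), each such $\psi$ has the option $T$. By (O2), it follows that $T\cap\mathit{Cn}(\varphi_i)=\mathit{Cn}(\emptyset)$. Modularity then gives

$$\mathit{Cn}(\varphi_i)=\mathit{Cn}(\varphi_i)\cap(T+\psi)=\mathit{Cn}(\psi).$$

Let $C:=\mathit{Cn}(\varphi_0\wedge\varphi_1)$. By modularity, $C=(C\cap T)+\varphi_0$. Since $\varphi_1\notin\mathit{Cn}(\varphi_0)$, there is some $\psi\in(C\cap T)^*$. Let $W\in\mathit{Opt}(\psi)$, so that $W\neq T$ by (O2).

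Again by modularity, $C=(C\cap W)+\psi$. Since $\varphi_0\notin T\supseteq\mathit{Cn}(\psi)$, there is some $\chi\in(C\cap W)^*$. It is not equivalent to both $\varphi_0$ and $\varphi_1$. By symmetry, assume $\chi\not\equiv\varphi_0$, so that $\chi\notin\mathit{Cn}(\varphi_0)$.

For $D:=\mathit{Cn}(\varphi_0\wedge\chi)\subseteq C$, modularity gives $D=(D\cap\mathit{Cn}(\varphi_1))+\varphi_0$. Thus $D\cap\mathit{Cn}(\varphi_1)$ contains a non-tautology, which is equivalent to $\varphi_1$. So $D=C$, and therefore $\psi\in D\subseteq W+\varphi_0$. Hence $W+\varphi_0=K$, and $W$ is a second option of $\varphi_0$, a contradiction.

The statement on computability now follows from Theorem 15. ∎

## D Proofs for Section 6

**Proof of Proposition 19.** Take the finite conjunctions of atoms $p_0,p_1,\ldots$, where any two distinct atoms entail everything. The theories are $\mathit{Cn}(\emptyset)$, the $P_i:=\mathit{Cn}(p_i)$, and $K:=\mathit{Fm}$. This lattice has height two, so it is modular.

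Let $\mathbb E:=\{\mathit{Cn}(\emptyset),P_0,P_1,K\}$. By Observation 3, the two orderings of $P_0,P_1$ give two fully rational contractions on $K$, and both are computable. Each $P_i$ contracts to $\mathit{Cn}(\emptyset)$. So the logic is AGM-compliant, and $\mathbb E$ accommodates fully rational contraction.

Let $\div$ be fully rational on $K$ and remain in $\mathbb E$. Put $R:=K\div(p_0\wedge p_1)$. By recovery, each $K\div p_i$ is $P_0$ or $P_1$. Two of $p_2,p_3,p_4$ have the same outcome $P_j$. By (K7), $P_j\subseteq R$, and so $R=P_j$. For $i\ne j$, (K8) gives $K\div p_i=P_j$. Finally, (K4) gives $K\div p_j=P_{1-j}$. So $\div$ is one of the two contractions above. ∎

**Proof of Theorem 20.**

*The tree.* Let $\mathcal T$ consist of an infinite branch, the *spine*, starting at the root $r$. To each spine node, attach infinitely many copies of every finite rooted tree. The spine is the only infinite branch. The obvious presentation of $\mathcal T$ has a computable parent function and a decidable spine.

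For a second presentation, we use the true stages of Dekker (1954). Let $g:\mathbb N\to\mathbb N$ be a computable injection with undecidable range. Say that $s$ is *true at* $t\ge s$ if $g(s)<g(w)$ whenever $s<w\le t$. Say that $s$ is *true* if it is true at every $t\geq s$. There are infinitely many true stages, since $g$ attains a minimum on every final segment of $\mathbb N$.

Start with $r$. At stage $t$, add a node $t$ as a child of the largest $s<t$ that is true at $t$, or of $r$ if there is none. Then attach a copy of each of the first $t$ finite trees to $r$ and to every $s\le t$ that is true at $t$.

By induction, the proper ancestors of $t$ are $r$ and the $s<t$ that are true at $t$. So $r$ and the true stages form an infinite branch, and each of its nodes receives infinitely many copies of every finite tree. Any other node eventually stops gaining descendants. The result is therefore isomorphic to $\mathcal T$.

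Its spine is undecidable. Otherwise, given $m$, we could find a true $s$ with $g(s)>m$. Then $m$ is in the range of $g$ iff $m=g(w)$ for some $w<s$.

*The logic.* Order $\mathcal T$ with ancestors below descendants. Add a greatest element $b$ and a least element $0$. For each $x\in(\mathcal T\setminus\{r\})\cup\{b\}$, add an element $x'$ that lies above $0$ only and strictly below exactly the $y\ge x$. Call the result $P$.

Then $P$ is a complete lattice. To join a set with at least two nonzero elements, discard $0$ and replace each $x'$ by $x$. The join is the greatest of the resulting elements if there is one, and $b$ otherwise.

Add elements $u,v,q$, incomparable with all of $P\setminus\{0\}$, such that $u$ and $v$ are incomparable and $0<u,v<q$. Finally, add a top element $\kappa$. Write $\sqcup$ for the join in this complete lattice.

The formulae are the elements of the lattice, and $\mathit{Cn}(X):=\{y\mid y\le\bigsqcup X\}$. Conjunction is $\sqcup$, and equivalence is equality. We identify each theory with its greatest element, so $\mathit{Fm}$ is $\kappa$. The two presentations of $\mathcal T$ yield isomorphic effective logics.

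*Compliance.* For $0<\varphi\le k$, we need some $t<k$ with $t\sqcup\varphi=k$. If $\varphi=k$, take $t=0$. Otherwise:

- if $k\in P$, take $t=k'$, or $t=r$ when $\varphi=k'$;
- if $k=q$, take the other of $u,v$;
- if $k=\kappa$, take $t=q$ when $\varphi\le b$, and $t=b$ when $\varphi\le q$.

*Contractions and ideals.* An *ideal* is a nonempty, downward closed subset of $P$ that is closed under binary joins. Let $\div$ be fully rational on $\kappa$. For $0<\varphi\le b$, recovery gives $\kappa\div\varphi\in\{u,v,q\}$.

If $0<\varphi\le\psi\le b$, then $\kappa\div\psi$ omits $\varphi$, and (K8) gives $\kappa\div\psi\le\kappa\div\varphi$. Hence $\kappa\div\varphi$ is $\kappa\div b$ or $q$. Moreover, the set

$$J:=\{0\}\cup\{\,\varphi\in P\setminus\{0\}\mid\kappa\div\varphi=q\,\}$$

is downward closed, and by (K7) it is an ideal. So $\div$ is determined by $J$ and its values at $b,u,v,q,\kappa$. It is computable iff $J$ is decidable.

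Conversely, every ideal $J$ occurs. Assign the outcome $q$ on $J\setminus\{0\}$, the outcome $u$ on $P\setminus J$, the outcome $b$ on $\{u,v,q\}$, and the outcome $0$ at $\kappa$. This contraction is rational. Outcomes decrease as nonzero inputs increase, which gives (K8).

For (K7), take nonzero $\varphi,\psi$. If both lie in $J$, so does their join. If both lie in $P$ but not both in $J$, their outcomes meet in $u$, which is below the outcome of their join. If both lie in $\{u,v,q\}$, all three outcomes are $b$. In every other case, their outcomes meet in $0$.

*Counting the ideals.* An ideal without a greatest element contains an infinite ascending sequence, so it contains the whole spine. It contains only elements that lie below a spine node, since any other element of $P$ has join $b$ with a sufficiently high spine node. Thus every ideal is principal, except for the ideal $J_\infty$ generated by the spine.

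So there are countably many fully rational contractions on $\kappa$. Principal ideals are decidable, and $J_\infty$ is decidable iff the spine is. The theorem follows. ∎

## E Proofs for Section 7

**Proof of Theorem 22.** (1) Call $\varphi\in K^*$ *indivisible* if, for all $\alpha,\beta\in K$, whenever $\alpha\wedge\beta$ entails $\varphi$, so does $\alpha$ or $\beta$. Call it *divisible* otherwise. If $\alpha,\beta$ witness that $\varphi$ is divisible, then $G(\{\alpha\},\varphi)$ and $G(\{\beta\},\varphi)$ are distinct remainders in the excerpt. So it suffices to find infinitely many divisible classes.

Suppose that there are finitely many. The conjunction of an incomparable pair is divisible. By the pigeonhole principle, there are pairwise inequivalent indivisible formulae $\alpha_0,\alpha_1,\ldots$, each $\alpha_i$ incomparable with some $\beta_i\in K$, such that all $\alpha_i\wedge\beta_i$ are equivalent.

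The $\alpha_i$ are pairwise incomparable. To see this, let $\alpha_j$ entail $\alpha_i$ with $j\ne i$. As $\alpha_i\wedge\beta_i$ entails $\alpha_j$, either $\alpha_i$ or $\beta_i$ entails $\alpha_j$. The former gives $\alpha_i\equiv\alpha_j$, and the latter gives that $\beta_i$ entails $\alpha_i$. Both are excluded.

Hence all $\alpha_0\wedge\alpha_j$ with $j\geq1$ are divisible. So $\alpha_0\wedge\alpha_j\equiv\alpha_0\wedge\alpha_k$ for some distinct $j,k\ge1$. Then $\alpha_0$ or $\alpha_j$ entails $\alpha_k$, a contradiction.

(2) Let $Z$ be the union of the finitely many classes that occur in incomparable pairs. Let $\div$ be relevant. Outside $K^*$ it returns $K$. For $\varphi\in K^*$, (K1), (K2) and (K4) give

$$K\div\varphi\subseteq N_\varphi:=\{\,\chi\in K\mid\varphi\notin\mathit{Cn}(\chi)\,\}.$$

Suppose that $\chi\in N_\varphi\setminus(K\div\varphi)$. By relevance and compactness, some $\rho\in N_\varphi$ has $\varphi\in\mathit{Cn}(\rho\wedge\chi)$. Then $\rho$ and $\chi$ are incomparable, so both lie in $Z$. If $\varphi$ entails both, then $\varphi\equiv\rho\wedge\chi$. Otherwise $\varphi$ is incomparable with one of them, so $\varphi\in Z$.

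Thus the relation $\chi\in K\div\varphi$ differs from $\chi\in N_\varphi$ only on a fixed finite set of pairs of classes. Both claims follow. ∎

**Proof of Theorem 23.** Write $I=\{\alpha_0,\alpha_1,\ldots\}$ without repetition. For $X\subseteq\mathbb N$, swap $\alpha_{2k}$ and $\alpha_{2k+1}$ for each $k\in X$.

Order the subtheories of $K$ as follows. A theory comes earlier if it contains a longer initial segment of the swapped sequence. In case of a tie, the earlier theory is the one that contains the first $\chi_n$ on which the two differ.

For $\varphi\in K^*$, let $Y$ be the longest initial segment that does not entail $\varphi$. It exists by compactness, and it is finite or equal to $I$. No theory that omits $\varphi$ contains a longer segment. Among the theories that omit $\varphi$ and contain $Y$, the greedy remainder $G(Y,\varphi)$ comes first by construction.

By Observation 3, $K\div_X\varphi:=G(Y,\varphi)$ satisfies every postulate except possibly (K5). Its values are remainders in $\mathbb E$, so it is fully relevant and remains in $\mathbb E$.

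For $\varphi=\alpha_{2k}\wedge\alpha_{2k+1}$, independence shows that $Y$ ends with the earlier of these two formulae. The outcome contains that formula and omits the other. So $k\in X$ iff $\alpha_{2k+1}\in K\div_X\varphi$, and the contractions $\div_X$ are distinct. ∎

**Proof of Corollary 24.** These logics are compact and effective. In the description logics, $K$ contains a non-tautological inclusion $C\sqsubseteq D$. Let $I$ consist of the inclusions $C\sqcap A_i\sqsubseteq D$, where the $A_i$ are the concept names that do not occur in $C$ or $D$. Then $I\subseteq K$.

Take an interpretation with an element $d$ in $C$ but not in $D$. Interpreting $A_i$ as $\{d\}$ and all other $A_j$ as empty violates the $i$-th inclusion only. So $I$ is independent.

For finite $F$, whether $I\cup F$ entails $\varphi$ depends only on the inclusions whose $A_i$ occurs in $F$ or $\varphi$, because the other $A_i$ can be interpreted as empty. Entailment from $I\cup F$ is therefore decidable. With a computable enumeration of $K$, all $G(I,\varphi)$ and all $G(Y,\varphi)$ with $Y$ finite are decidable. Now apply Theorem 23 to the excerpt of decidable theories.

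For Horn logic, take a non-tautological clause of $K$ and add each unused atom in turn to its body. The same argument applies. ∎
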